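\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{cons}[defn]{Construction}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}
\newtheorem{ex}[defn]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\vdim}{vdim}
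\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}

\title[Shortest virtual resolutions]{The length of a shortest virtual resolution\\ is not computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no algorithm finds the length of the shortest virtual resolution of a vector bundle on a fixed product of four projective spaces. We also prove that it is undecidable whether a Stanley--Reisner ring on a smooth projective toric variety is virtually Cohen--Macaulay. Thus neither the Auslander--Buchsbaum formula nor Reisner's criterion has an effective virtual analogue in general. In Picard rank two we show that an Ext criterion determines the shortest length up to an error of one.
\end{abstract}

\maketitle

On $\PP^r$ the shortest resolution of a vector bundle by sums of line bundles comes from the minimal free resolution of its module of twisted global sections. Hilbert's Syzygy Theorem bounds the length, and the Auslander--Buchsbaum formula computes it from depth.

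On a smooth projective toric variety $X$ such resolutions are the \emph{virtual resolutions} of Berkesch, Erman, and Smith \cite{BES20}, and they can be much shorter than minimal free resolutions. Write $\vdim\cF$ for the least length of a virtual resolution of $\cF$. The analogue of Hilbert's theorem, $\vdim\cF\leq\dim X$, was proven by Hanlon, Hicks, and Lazarev \cite{HHL24} (see also \cite{BES20,BS24,BE24}). Cranton Heller described their resolutions of nef line bundles explicitly, as cellular resolutions of truncations \cite{CH25}, and minimal or linear variants appear in \cite{FS24,Han26,Yan26}.

These constructions give short resolutions, but usually not the shortest. Berkesch, Erman, and Smith asked for invariants, such as a version of depth, which determine the least length \cite[\S 6]{BES20}. Berkesch, Klein, Loper, and Yang found lower bounds and a mapping cone procedure which sometimes shortens a given resolution \cite{BKLY21}. We show that no computable invariant answers the question, even approximately.

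\begin{thm*}[\ref{thm:main}]
There is an integer $m$ such that for each $r\geq m+3$ the variety $\PP^r\times\PP^r\times\PP^r\times\PP^r$ carries a computable sequence of vector bundles $\cF_n$ satisfying
\begin{itemize}
\item $\vdim\cF_n\leq 2r+m+1$ for $n\in\cN_+$,
\item $\vdim\cF_n\geq 3r-1$ for $n\in\cN_-$,
\end{itemize}
where no decidable set of integers contains $\cN_+$ and is disjoint from $\cN_-$.
\end{thm*}

It follows that the size of a shortest virtual resolution has no computable bound (Corollary~\ref{cor:size}).

The proof uses the topology of the irrelevant locus. Its four components meet pairwise in the pattern of a complete graph. Their triple intersections have codimension $3r+3$ and do not affect complexes of length at most $3r$. Such complexes can therefore be twisted by representations of the fundamental group of the graph, which is free. This turns the existence of a short resolution into a system of two-sided linear equations over a free group algebra, and these equations can simulate a Turing machine.

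A sheaf is \emph{virtually Cohen--Macaulay} if $\vdim\cF$ equals its codimension. For Stanley--Reisner rings this property is characterized for points and curves in products of projective spaces \cite{KLMXY20,BKLY21}. Van Tuyl and Yang gave a sufficient condition on any smooth toric variety and raised the problem of a complete characterization \cite{VTY23}. There is no effective one.

\begin{thm*}[\ref{thm:SR}]
No algorithm decides, given a smooth projective toric variety and a squarefree monomial ideal $I$ in its total coordinate ring $S$, whether $S/I$ is virtually Cohen--Macaulay.
\end{thm*}

The papers just cited make a simplicial complex Cohen--Macaulay by adding or duplicating irrelevant faces. In our examples the faces to be added form a van Kampen diagram.

When the irrelevant locus has only two components there are no loops, and the question has a positive answer. Let $\gamma(\cF)$ be the least $p\geq0$ for which the sheafification map
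\[\Ext_S^{p+1}(\Gamma_*\cF,N)_0\longrightarrow\Ext_X^{p+1}(\cF,\tilde N)\]
is zero for every graded $S$-module $N$.

\begin{thm*}[\ref{thm:rank2}]
If $X$ has Picard rank two then every nonzero coherent sheaf $\cF$ satisfies
\begin{itemize}
\item $\gamma(\cF)\leq\vdim\cF\leq\gamma(\cF)+1$,
\item $\vdim\cF=\gamma(\cF)$, provided that no component of the irrelevant locus has codimension $\gamma(\cF)+1$.
\end{itemize}
\end{thm*}

We do not decide between the two values in the remaining case, and we do not settle computability in Picard rank three.

Section~\ref{sec:words} contains the input from computability theory. We construct the bundles and their short resolutions in Section~\ref{sec:bundles} and prove the lower bound in Section~\ref{sec:twist}. Sections \ref{sec:SR} and \ref{sec:rank2} prove the other two theorems and do not depend on Sections \ref{sec:bundles} and \ref{sec:twist}.

\section{Notation}

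Let $k$ be an algebraically closed field of any characteristic. For a smooth projective toric variety $X$ over $k$, let $S$ be the $\Pic X$-graded total coordinate ring, $B$ the irrelevant ideal, and $\Gamma_*\cF=\bigoplus_{d\in\Pic X}H^0(X,\cF(d))$. The minimal primes of $B$ are generated by the primitive collections, that is, the minimal sets of variables whose rays do not span a cone \cite[Proposition~5.1.6]{CLS11}. A module has zero sheaf exactly when it is $B$-torsion.

A \emph{virtual resolution} of $\cF$ is a complex $C_0\gets C_1\gets\cdots$ of finitely generated graded free modules whose sheafification resolves $\cF$. We write $H^i=H_{-i}$, and $C^\vee$ for the derived dual of $C$. We will use that if $0\to M\to M^0\to\cdots\to M^t\to0$ is exact then $\pd M\leq\max_i\pd M^i$. An algorithm receives a sheaf as a presentation matrix with coefficients in the prime field.

Fix disjoint recursively enumerable sets $\cN_+,\cN_-$ of natural numbers which are \emph{recursively inseparable}: no decidable set contains $\cN_+$ and is disjoint from $\cN_-$. For instance, take the sets of $n$ for which the $n$th program on input $n$ returns $0$ and $1$, respectively.

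\section{Encoding of computations}\label{sec:words}

The first lemma uses Post's simulation of a machine by words \cite{Pos47}. It is a version of the inseparability theorems of Gurevich and Lewis \cite{Gur66,GL84}, and we prove the form we need.

\begin{lem}\label{lem:words}
There are a finite alphabet $\Sigma$, a finite set $\cR\subset\ZZ\langle\Sigma\rangle$ of noncommutative polynomials without constant term, and a computable sequence of nonempty words $w_n$ with the following properties.
\begin{enumerate}
\item If $n\in\cN_+$ then $w_n$ is a sum of terms $UfV$, where $f\in\cR$ and $U,V$ are words which are not both empty.
\item If $n\in\cN_-$ then there is a linear map $\tau\colon k\langle\Sigma\rangle\to k$ with $\tau(w_n)=1$ which vanishes on commutators, on the ideal generated by $\cR$, and on all sufficiently long words.
\end{enumerate}
\end{lem}

\begin{proof}
Take a deterministic Turing machine, with tape infinite to the right, which on input $1^{n+1}$ halts in the state $q_\pm$ when $n\in\cN_\pm$. Let $\Sigma$ consist of the tape symbols, the states, and a marker $\#$. A \emph{configuration} is a word containing exactly one state and exactly one $\#$, the latter at the end. Let $w_n=q_01^{n+1}\#$ be the initial configuration. The machine acts by replacing a subword $W$ with $W'$ according to rules
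\[qs\to s'q',\qquad tqs\to q'ts',\qquad q\#\to q\square\#,\]
where $q\neq q_\pm$, the letters $s,s',t$ are tape symbols, and $\square$ is the blank. At most one rule applies to each configuration. Let $\cR$ consist of $q_+$ and the differences $W-W'$. Summing over the steps of the computation gives (1).

For (2), consider the configurations whose computation ends in the same configuration as that of $w_n$. There are finitely many, since no rule shortens a word. Let $\tau$ be $1$ on their cyclic rotations and $0$ on all other words. Then $\tau$ vanishes on commutators, on long words, and on words containing $q_+$.

It remains to check that $\tau(WY)=\tau(W'Y)$ for each rule and each word $Y$. The word $WY$ is a rotation of a configuration exactly when $W'Y$ is. In that case the second configuration is the successor of the first, because $\#$ can occur in $W$ only as its last letter. Thus their computations end in the same way.
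\end{proof}

Let $\Pi$ be the free group on $g_1,g_2,g_3$, let $\Lambda=k\Pi$, and let $\varepsilon\colon\Lambda\to k$ be the augmentation. Put $u=g_1-1$ and $v=g_2-1$. The finite-dimensional local algebra
\[A_j=k\langle u,v\rangle/(u,v)^j\]
is a quotient of $\Lambda$, with $g_3\mapsto1$.

\begin{defn}
A \emph{pencil} over a ring is a tuple $\alpha=(\alpha_1,\ldots,\alpha_m)$ of matrices of a common size. A \emph{morphism} $\Phi\colon\alpha\to\beta$ is a pair of matrices $(\Phi_0,\Phi_1)$ with $\alpha_l\Phi_1=\Phi_0\beta_l$ for all $l$.
\end{defn}

\begin{lem}\label{lem:pencils}
There is an integer $m$ for which one can compute from $n$ two pencils $\alpha,\beta$ of $m$ matrices over $\Lambda$ and a morphism $\varphi\colon\varepsilon(\alpha)\to\varepsilon(\beta)$, all defined over the prime field, so that
\begin{enumerate}
\item if $n\in\cN_+$ then $\varphi$ lifts to a morphism $\alpha\to\beta$ over $\Lambda$,
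\item if $n\in\cN_-$ then for some $j$ it does not lift to a morphism over $A_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Identify the letters of $\Sigma$ with distinct words in $u,v$ of a common positive length. Consider the equations
\begin{equation}\label{eq:system}
Y_*w_n=\sum_{z\in\Sigma}(zY_z-Y_zz)+\sum_{f\in\cR}Y_ff,\qquad uY_*=Y_*u,\qquad vY_*=Y_*v
\end{equation}
in unknowns subject to $\varepsilon(Y_*)=1$ and $\varepsilon(Y_z)=\varepsilon(Y_f)=0$.

If $n\in\cN_+$ there is a solution in $\Lambda$ with $Y_*=1$. This follows from Lemma~\ref{lem:words}(1), since $UfV-VUf$ is a sum of terms $\pm(zW-Wz)$ with $W$ a nonempty word.

If $n\in\cN_-$, extend $\tau$ by zero to the words in $u,v$ which are not words in $\Sigma$. It descends to $A_j$ for large $j$. Since all letters have the same length, $\tau$ vanishes on the right side of the first equation for all values of the unknowns in $A_j$. By the other two equations the homogeneous components of $Y_*$ of degrees $1,\ldots,j-2$ are central in $k\langle u,v\rangle$, hence zero. So $Y_*w_n=w_n$ in $A_j$, and there is no solution because $\tau(w_n)=1$.

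Now write \eqref{eq:system} as $\sum_{l=1}^mc_lY\beta_l=0$. Here $Y$ is the row of unknowns, $c_1=1$, the elements $c_2,\ldots,c_m$ are $u$, $v$, and the letters of $\Sigma$, and each $\beta_l$ has three columns. Let $\alpha_2,\ldots,\alpha_m$ be the standard basis rows of $\Lambda^{m-1}$ and let $\alpha_1=-\sum_{l\geq2}c_l\alpha_l$. Over any quotient of $\Lambda$, morphisms $\alpha\to\beta$ correspond to solutions $Y$: we have $\Phi_0=Y$, and the rows of $\Phi_1$ are $Y\beta_2,\ldots,Y\beta_m$. The prescribed augmentations form a solution over $k$, which defines $\varphi$.
\end{proof}

\section{Construction of vector bundles}\label{sec:bundles}

In this section and the next, fix any pencils $\alpha,\beta$ of $m$ matrices over $\Lambda$ and a morphism $\varphi\colon\varepsilon(\alpha)\to\varepsilon(\beta)$. Let $X=(\PP^r)^4$ with $r\geq m+1$, and set
\[q=2r+m+1\leq3r.\]
Say that the variables of the $i$th factor have \emph{color} $i$. Write $S=R[y_1,\ldots,y_m]$, where the $y_l$ are variables of color $1$ and $R$ is the polynomial ring in all remaining variables. Thus $R$ has variables of each color. Besides the grading by $\Pic X$ we use the \emph{$R$-degree} of a monomial, which is its vector of exponents in the variables of $R$.

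Let $T$ be the universal cover of the complete graph on the four colors. It is a tree, and we identify its group of deck transformations with $\Pi$. Each vertex of $T$ has one color and each edge has two. Orient the edges toward the larger color. For a vertex or edge $\sigma$ let $R_\sigma$ be the quotient of $R$ by the variables having a color of $\sigma$.

Fix a vertex $o$ and let $T_j$ be the ball of radius $j$ about $o$. Define $K_j$ by
\begin{equation}\label{eq:K}
0\longrightarrow K_j\longrightarrow\bigoplus_{\text{vertices }\nu\in T_j}R_\nu\longrightarrow\bigoplus_{\text{edges }\sigma\subseteq T_j}R_\sigma\longrightarrow0,
\end{equation}
where the last map takes differences along edges. It is surjective, as one sees by working outward from $o$. Letting each $y_l$ act by zero makes $K_j$ a $B$-torsion $S$-module. Since $\pd_SR_\nu\leq r+1+m$ and $\pd_SR_\sigma\leq2r+2+m$, we have $\pd_SK_j\leq q$. The part of $K_j$ in $R$-degree $0$ is $k$.

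Say that $\lambda\in\Lambda$ has \emph{length at most $c$} if it is a combination of elements $g$ with $go\in T_c$. The formula $(fg)_\nu=f_{g\nu}$ then defines a map $K_{j+c}\to K_j$, written $f\mapsto f\lambda$. We have $(f\lambda)\mu=f(\lambda\mu)$, and in $R$-degree $0$ the map is multiplication by $\varepsilon(\lambda)$.

\begin{cons}\label{cons:F}
Let $d$ bound the lengths of the entries of $\alpha$ and $\beta$. If $\alpha$ has size $s_0\times s_1$, define for $e\geq0$ an $S$-module of row vectors
\[E_e(\alpha)=K_{d+e}^{s_0}\oplus K_e^{s_1},\qquad y_l\cdot(f,f')=(0,f\alpha_l),\]
with the second summand twisted by $-\deg y_1$. Put $E(\alpha)=E_0(\alpha)$ and define $E(\beta)$ likewise. The morphism $\varphi$ gives a $k[y_1,\ldots,y_m]$-linear map between their parts of $R$-degree $0$. Let
\[H\subseteq E(\alpha)\oplus E(\beta)\]
be the submodule which is the graph of $\varphi$ in $R$-degree $0$ and is everything in all other $R$-degrees. Choose a graded free presentation $L_1\to L_0$ of $H$ and set
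\[\cF=\ker\big(\tilde L_1\to\tilde L_0\big).\]
\end{cons}

Each $E_e(\alpha)$ is an extension of sums of the $K_j$, so it is $B$-torsion of projective dimension at most $q$. In particular $H$ is $B$-torsion, so $\cF$ is a vector bundle.

\begin{lem}\label{lem:short}
If $\varphi$ lifts to a morphism over $\Lambda$ then $\vdim\cF\leq q$.
\end{lem}

\begin{proof}
Let $\Phi$ be a lift whose entries have length at most $e$, and put $K=E_e(\alpha)$. Restriction gives a map $K\to E(\alpha)$. The formula $(f,f')\mapsto(f\Phi_0,f'\Phi_1)$ gives a map $K\to E(\beta)$, which is $S$-linear because $\alpha_l\Phi_1=\Phi_0\beta_l$. Together they define $K\to H$, an isomorphism in $R$-degree $0$. Writing $M_+$ for the part of $M$ in nonzero $R$-degrees, we obtain an exact sequence
\begin{equation}\label{eq:pushout}
0\longrightarrow K_+\longrightarrow K\oplus H_+\longrightarrow H\longrightarrow0.
\end{equation}

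We resolve $K_+$ and $H_+$ by truncations. For a nonempty set $I$ of variables of $R$ let $M_{\geq I}$ be the part of $M$ in those $R$-degrees which are positive on each variable of $I$. For $M=K$ or $H$ the complex with terms
\[\Theta_i(M)=\bigoplus_{|I|=i+1}M_{\geq I}\]
and signed inclusions as maps is a resolution of $M_+$. Indeed in each nonzero $R$-degree it is the tensor product of that part of $M$ with the chain complex of a simplex.

Truncation is exact, and it preserves free modules generated in nonnegative $R$-degrees. Hence $K_{\geq I}$ and $H_{\geq I}=(E(\alpha)\oplus E(\beta))_{\geq I}$ have projective dimension at most $q$. By \eqref{eq:pushout} the complex
\[J_\bullet=\cone\big(\Theta_\bullet(K)\to K\oplus\Theta_\bullet(H)\big)\]
is a resolution of $H$ by $B$-torsion modules of projective dimension at most $q$.

Lift the identity of $H$ to a map from $[L_1\to L_0]$ to $[J_2\to J_1\to J_0]$. It is an isomorphism on $H_0$ and the target has $H_1=0$, so its cone gives an exact sequence
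\[0\longrightarrow M\longrightarrow J_2\oplus L_1\longrightarrow J_1\oplus L_0\longrightarrow J_0\longrightarrow0.\]
Thus $\pd M\leq q$. Since the $J_i$ are $B$-torsion, $\tilde M=\cF$.
\end{proof}

\section{Twisted local cohomology}\label{sec:twist}

We now extract lifts of $\varphi$ from an arbitrary short virtual resolution of $\cF$.

Let $\check C_i=\bigotimes_x[S\to S_x]$ be the extended \v Cech complex on the $r+1$ variables of color $i$, with its projection $\check C_i\to S$. For a set $I$ of colors put $\check C_I=\bigotimes_{i\in I}\check C_i$, and write $\check C_\sigma$ when $I$ is the set of colors of a cell $\sigma$ of $T$. The projections and the boundary map of $T$ define
\[\Psi=\cone\Big(\bigoplus_{\text{edges }\sigma\subseteq T}\check C_\sigma\longrightarrow\bigoplus_{\text{vertices }\nu\in T}\check C_\nu\Big).\]
The group $\Pi$ permutes the summands freely. For a right $\Lambda$-module $\cL$ and a bounded complex $D$ of $S$-modules, set
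\[\Psi_\cL=\cL\otimes_\Lambda\Psi,\qquad h^i_\cL(D)=H^i(\Psi_\cL\otimes_SD).\]
These modules are functorial for maps of $D$ in the derived category, and they have long exact sequences in both $\cL$ and $D$. For the trivial module $k$ there is a natural map $\Psi_k\to S$.

\begin{lem}\label{lem:twist}
Let $D$ be a complex of finitely generated free modules in homological indices $0,\ldots,3r$ with $B$-torsion homology, and let $A=A_j$ for some $j$.
\begin{enumerate}
\item The map $h_k^i(D)\to H^i(D)$ is an isomorphism for $i\leq1$.
\item We have $k\otimes_Ah^0_A(D)=H_0(D)$.
\item If $H_1(D)=0$ then $h^0_A(D)$ is a free $A$-module.
\end{enumerate}
\end{lem}

\begin{proof}
The complex $\bigotimes_{i=1}^4\cone(\check C_i\to S)$ is homotopy equivalent to a complex of sums of localizations $S_f$ with $f\in B$. Its tensor product with $D$ is therefore exact. It contains $\cone(\Psi_k\to S)$ as a subcomplex, and the quotient is filtered by the complexes $\check C_I[|I|]$ with $|I|\geq3$.

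The cohomology of $\check C_I$ lies in degree $(r+1)|I|$. So that of $\check C_I[|I|]\otimes D$ lies in degrees at least $r|I|-3r\geq0$. Hence $\cone(\Psi_k\to S)\otimes D$ has no cohomology in degrees at most $0$. Since $H^1(D)=0$, this proves (1).

A finite-dimensional $A$-module $\cL$ is an iterated extension of copies of $k$, so $h^1_\cL(D)=0$ by (1). Thus $\cL\mapsto h^0_\cL(D)$ is right exact on such modules and agrees with $\cL\mapsto\cL\otimes_Ah^0_A(D)$. This gives (2). If $H_1(D)=0$ then also $h^{-1}_\cL(D)=0$, so the functor is exact. Then $h^0_A(D)$ is flat over the Artinian local ring $A$, hence free.
\end{proof}

The lemma applies to free resolutions of $E(\alpha)$ and $E(\beta)$. Their twists recover the pencils.

\begin{lem}\label{lem:recover}
For $A=A_j$, the part of $h^0_A(E(\alpha))$ in $R$-degree $0$ is $A^{s_0}\oplus A^{s_1}$, with $y_l$ acting by $(\xi,\xi')\mapsto(0,\xi\alpha_l)$. This identification is compatible with $A\to k$.
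\end{lem}

\begin{proof}
Let $\sigma$ be a cell of $T$. If $I$ consists of colors of $\sigma$ then $\check C_I\otimes R_\sigma=R_\sigma$. Otherwise $\check C_I\otimes R_\sigma$ has a tensor factor $k[x]\to k[x^{\pm1}]$ with $x$ a variable of $R$, so it is exact in $R$-degree $0$. Therefore in $R$-degree $0$ the complex $\Psi_A\otimes R_\sigma$ is quasi-isomorphic to its subcomplex $A\otimes_\Lambda C_\bullet(T^\sigma)$, where $C_\bullet$ denotes cellular chains and $T^\sigma$ is the subgraph of $T$ on the colors of $\sigma$.

This subgraph is the disjoint union of the closed cells $g\sigma$ for $g\in\Pi$. So the homology is concentrated in index $0$, and is free of rank one over $A$ on the class $[\sigma]$ of a point of $\sigma$. If $\nu$ is an endpoint of $\sigma$ then $R_\nu\to R_\sigma$ sends $[\nu]$ to $[\sigma]$.

The long exact sequence of \eqref{eq:K} now identifies the part of $h^0_A(K_i)$ in $R$-degree $0$ with $H^0(T_i;A)=A$, where $\xi\in A$ corresponds to the family $(\xi[\nu])_\nu$. The map $f\mapsto fg$ sends this family to $(\xi[g\nu])_\nu=(\xi g[\nu])_\nu$, so it induces right multiplication by $g$. Finally, the $y_l$ act nilpotently on $E(\alpha)$, so localizations at them vanish and $h_A^0(E(\alpha))$ can be computed from the underlying $R$-module. The statement follows from the definition of the action of $y_l$.
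\end{proof}

\begin{lem}\label{lem:long}
If $\vdim\cF\leq3r-2$ then $\varphi$ lifts to a morphism over $A_j$ for every $j$.
\end{lem}

\begin{proof}
Let $C_\bullet$ be a virtual resolution of length at most $3r-2$. Applying $\Gamma_*$ to $\tilde C_0\to\cF\subseteq\tilde L_1$ gives a complex
\[D\colon\quad L_0\longleftarrow L_1\longleftarrow C_0\longleftarrow C_1\longleftarrow\cdots\]
of length at most $3r$. Its sheafification is exact and $H_0(D)=H$.

Fix $A=A_j$ and put $N=h^0_A(D)$. The map $D\to H\subseteq E(\alpha)\oplus E(\beta)$ induces a map of modules over $A[y_1,\ldots,y_m]$,
\[N\longrightarrow h^0_A(E(\alpha))\oplus h^0_A(E(\beta))=V_\alpha\oplus V'_\alpha\oplus V_\beta\oplus V'_\beta,\]
where $V$ denotes the part in $R$-degree $0$ and $V'$ the sum of the other $R$-degrees. By Lemma~\ref{lem:twist} all four summands are projective over $A$, and applying $k\otimes_A-$ gives back the inclusion of $H$.

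By the definition of $H$, the projection $N\to V_\alpha\oplus V'_\alpha\oplus V'_\beta$ becomes an isomorphism after applying $k\otimes_A-$. Its target is projective and the maximal ideal of $A$ is nilpotent, so it is an isomorphism. Its inverse yields a map
\[V_\alpha\longrightarrow N\longrightarrow V_\beta\]
which is linear over $A[y_1,\ldots,y_m]$ and reduces to $\varphi$. Write it as a block matrix using Lemma~\ref{lem:recover}. Because it commutes with each $y_l$, its diagonal blocks satisfy $\alpha_l\Phi_1=\Phi_0\beta_l$.
\end{proof}

\begin{ex}
Take $m=1$, $\alpha=(g_1-1)$, and $\varphi=(1,1)$. For $\beta=(hg_1h^{-1}-1)$ with $h\in\Pi$, the pair $(h^{-1},h^{-1})$ lifts $\varphi$, so $\vdim\cF\leq2r+2$. For $\beta=(g_2-1)$ a lift over $A_2$ would force $u=v$, so $\vdim\cF\geq3r-1$.
\end{ex}

\begin{thm}\label{thm:main}
Let $m$ be as in Lemma~\ref{lem:pencils} and let $r\geq m+3$. There is a computable sequence of vector bundles $\cF_n$ on $(\PP^r)^4$ with $\vdim\cF_n\leq2r+m+1$ for $n\in\cN_+$ and $\vdim\cF_n\geq3r-1$ for $n\in\cN_-$. Hence no algorithm computes $\vdim$ for vector bundles on $(\PP^r)^4$, even allowing an error less than $(r-m-2)/2$.
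\end{thm}

\begin{proof}
Apply Construction~\ref{cons:F} to the data of Lemma~\ref{lem:pencils}. Each step is a Gr\"obner basis computation over the prime field. Lemmas \ref{lem:short} and \ref{lem:long} give the two bounds. They differ by $r-m-2$, so an algorithm as in the statement would separate $\cN_+$ from $\cN_-$.
\end{proof}

\begin{cor}\label{cor:size}
There is no computable function $b$ such that every $\cF_n$ has a shortest virtual resolution whose ranks and twists are bounded in absolute value by $b(n)$.
\end{cor}

\begin{proof}
Fix graded free modules $C_0,\ldots,C_q$. They support a virtual resolution of $\cF_n$ exactly when there are matrices making $L_0\gets L_1\gets C_0\gets\cdots\gets C_q$ a complex which is exact at every point outside $V(B)$. This is a sentence in the theory of algebraically closed fields of the given characteristic, which is decidable. Given $b$ we could test the finitely many choices of the $C_i$ and so separate $\cN_+$ from $\cN_-$.
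\end{proof}

\section{Virtually Cohen--Macaulay Stanley--Reisner rings}\label{sec:SR}

A fixed variety has finitely many squarefree monomial ideals, so here $X$ must vary.

\begin{thm}\label{thm:SR}
There is a computable sequence of smooth projective toric varieties $X_n$, with squarefree monomial ideals $I_n$ in their total coordinate rings $S_n$, such that $S_n/I_n$ is virtually Cohen--Macaulay for $n\in\cN_+$ and is not for $n\in\cN_-$.
\end{thm}

We first pass from algebras to groups. The next lemma is in the line of theorems of Slobodskoi and Kharlampovich on finite and finite nilpotent groups \cite{Slo81,Kha83}. Call a finite-dimensional representation over $k$ \emph{unipotent} if it is an iterated extension of trivial representations.

\begin{lem}\label{lem:group}
There are a finitely presented group $\pi$ and a computable sequence of elements $\omega_n\in\pi$ such that $\omega_n=1$ for $n\in\cN_+$, while $\omega_n$ acts nontrivially in some unipotent representation for $n\in\cN_-$.
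\end{lem}

\begin{proof}
Let $F$ be the free group on generators $g_z$ for $z\in\Sigma$, and map $\ZZ\langle\Sigma\rangle\to\ZZ F$ by $z\mapsto g_z-1$. Let $d_1,d_2,d_3\colon F\to F^3$ be the inclusions of the factors. Adjoin generators $e_{12},e_{23},e_{13}$ to $F^3$ with the relations
\[e_{12}e_{23}e_{12}^{-1}e_{23}^{-1}=e_{13},\qquad[e_{13},e_{12}]=[e_{13},e_{23}]=1,\]
\[[e_{ij},d_i(g_z)d_j(g_z)]=[e_{ij},d_l(g_z)]=1\qquad(l\neq i,j).\]
For $g\in F$ put $e_{ij}(g)=d_i(g)e_{ij}d_i(g)^{-1}$. Conjugation by $(h_1,h_2,h_3)\in F^3$ sends $e_{ij}(g)$ to $e_{ij}(h_igh_j^{-1})$. Conjugating the relations shows that $e_{13}(g)$ commutes with $e_{12}(h)$ and $e_{23}$, and hence with their commutator $e_{13}(h)$. So $e_{13}$ extends to a homomorphism on the additive group $\ZZ F$.

Define $\pi$ by also imposing $e_{13}(f)=1$ for $f\in\cR$, and let $\omega_n=e_{13}(w_n)$. The kernel of $e_{13}\colon\ZZ F\to\pi$ is a two-sided ideal, so $\omega_n=1$ for $n\in\cN_+$.

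For $n\in\cN_-$ the word $w_n$ is nonzero in $A=k\langle\Sigma\rangle/((\cR)+(\Sigma)^j)$ for large $j$, by Lemma~\ref{lem:words}. Let $F^3$ act on $A^3$ by diagonal matrices and $e_{ij}$ by the elementary matrix with $1$ in position $(i,j)$. This is a unipotent representation of $\pi$ in which $\omega_n$ acts nontrivially.
\end{proof}

\begin{cons}\label{cons:Delta}
Fix a finite connected $2$-dimensional simplicial complex $\cD$ with fundamental group $\pi$. Represent $\omega\in\pi$ by a closed edge path with vertices $\nu_1,\ldots,\nu_\ell$, where $\ell\geq3$. Let $\cX$ consist of variables $t_1,\ldots,t_4$ and $x_{\nu,j}$, for $\nu$ a vertex of $\cD$ and $1\leq j\leq2\ell$. Put $N=|\cX|$. Let $\cB$ be the simplicial complex of all sets of variables $x_{\nu,j}$ whose first indices form a face of $\cD$.

The variables $x_j=x_{\nu_j,j}$ form an $\ell$-cycle $\Gamma_1\subseteq\cB$. Let $\Delta_1$ be the annulus formed by the following cyclic sequence of triangles:
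\[t_1x_1x_2,\ \ t_1t_2x_2,\ \ t_2x_2x_3,\ \ t_2t_3x_3,\ \ t_3x_jx_{j+1}\ (3\leq j\leq\ell),\ \ t_3t_1x_1,\]
where $x_{\ell+1}=x_1$. Consecutive triangles share an edge containing some $t_i$. Obtain $\Gamma_2\subset\Delta_2$ by replacing $x_j$ with $x_{\nu_j,\ell+j}$ and $t_3$ with $t_4$. The two annuli meet in the edge $t_1t_2$, so $\Delta=\Delta_1\cup\Delta_2$ is a disc with two holes, and $\Delta\cap\cB=\Gamma_1\sqcup\Gamma_2$.

Label $N$ of the rays of $\PP^N$ by $\cX$. For each facet of $\cB$ in turn, star subdivide the cone spanned by its complement in $\cX$. Let $X$ be the resulting toric variety and $S$ its total coordinate ring.
\end{cons}

The complements of the facets are pairwise incomparable, so each still spans a cone when its turn comes. Thus $X$ is an iterated blowup of $\PP^N$ along smooth invariant centers, and the primitive collections contained in $\cX$ are exactly these complements. It follows that $B\subseteq I_\cB S$, with equality after inverting the variables outside $\cX$. The module $S/I_\Delta S$ and its sheaf have codimension $N-3$. Write $\nn$ for the ideal generated by $\cX$.

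\begin{lem}\label{lem:fill}
If $\omega=1$ then $S/I_\Delta S$ is virtually Cohen--Macaulay.
\end{lem}

\begin{proof}
By van Kampen's lemma \cite[\S V.1]{LS77} the path lifts to a closed path in a finite contractible $2$-complex $\cD'$, along a map $p\colon\cD'\to\cD$ which takes each cell isomorphically onto a simplex. For a cell $\sigma$ of $\cD'$ let $R_\sigma=k[x_{\nu,j}:\nu\in p(\sigma)]$, a quotient of $k[\cB]$ of depth at least $3$. Let $K$ be the module of families $f_\sigma\in R_\sigma$ which are compatible with restriction to faces. We claim that
\[0\longrightarrow K\longrightarrow\bigoplus_{\sigma_0}R_{\sigma_0}\longrightarrow\bigoplus_{\sigma_0<\sigma_1}R_{\sigma_0}\longrightarrow\bigoplus_{\sigma_0<\sigma_1<\sigma_2}R_{\sigma_0}\longrightarrow0\]
is exact. Consider the multidegree of a monomial in the $x_{\nu,j}$ whose set of first indices is $\rho$. There the last three terms compute the cohomology of the poset $\{\sigma:p(\sigma)\supseteq\rho\}$. For $\rho=\varnothing$ this is the cohomology of $\cD'$. Otherwise each such $\sigma$ has a unique face mapping onto $\rho$, so every component of the poset has a least element. This proves the claim, and so $K$ has depth at least $3$.

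The lifted path gives maps $\Gamma_i\to\cD'$. Restricting a family to the variables of each face of $\Gamma_i$ defines a homomorphism $K\to k[\Gamma_i]$, which is surjective because $1\mapsto1$. Define $M$ by
\[0\longrightarrow M\longrightarrow k[\Delta]\oplus K\oplus K\longrightarrow k[\Gamma_1]\oplus k[\Gamma_2]\longrightarrow0.\]
The rings $k[\Gamma_i]$ have depth $2$. Since $\Delta$ is a connected surface with boundary, Hochster's formula \cite[Theorem~5.3.8]{BH93} shows that $k[\Delta]$ has depth $2$ and that $H^2_\nn(k[\Delta])=H^1(\Delta;k)$, concentrated in degree $0$. This space maps injectively to $H^1(\Gamma_1;k)\oplus H^1(\Gamma_2;k)$. Hence $M$ has depth at least $3$, and $\pd M\leq N-3$. As $I_\cB$ annihilates $K$ and $k[\Gamma_i]$, the modules $M\otimes_{k[\cX]}S$ and $S/I_\Delta S$ have the same sheaf.
\end{proof}

\begin{lem}\label{lem:monodromy}
If $S/I_\Delta S$ is virtually Cohen--Macaulay then $\omega$ acts trivially in every unipotent representation of $\pi$.
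\end{lem}

\begin{proof}
Let $k'$ be the field of rational functions in the variables outside $\cX$. Localizing a virtual resolution of length $N-3$ gives a free complex $C$ over $k'[\cX]$. Put $V=V(I_\Delta)$ and $Z=V(I_\cB)$ in the spectrum of this ring. Then $C$ resolves $\oh_V$ away from $Z$.

Let $Y$ be $V\cup Z$ with the origin removed, in the Zariski topology. Let $\mathcal C$ be the restriction of $C$ to $Y$ as a complex of sheaves of vector spaces. The length of $C$ forces $H^2_\nn(C)=0$, and $H^1(C)=0$, so the first hypercohomology of $C$ on the punctured spectrum vanishes. There the homology of $C$ is supported on $Y$, so $H^1(Y,\mathcal C)=0$.

Map $|\cB|\to|\cD|$ by $x_{\nu,j}\mapsto\nu$. Extend this over $|\Delta_1|$ using a retraction onto $|\Gamma_1|$, and over its copy $|\Delta_2|$ in the same way. A unipotent representation of $\pi$ pulls back to a local system on $\Delta\cup\cB$. Based at the edge $t_1t_2$, its monodromies around the two annuli are the same conjugate of $\omega$. Sending a point of $Y$ to its set of nonvanishing variables is a continuous map to the face poset of $\Delta\cup\cB$, so we obtain a locally constant sheaf $\cL$ on $Y$. It is an iterated extension of constant sheaves, and therefore $H^1(Y,\mathcal C\otimes_k\cL)=0$.

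Let $\iota\colon V^\circ=V\setminus Z\to Y$ be the open inclusion. In the derived category there is a map $\iota_!\oh_{V^\circ}\to\mathcal C$ which restricts to the identity on $V^\circ$. So
\begin{equation}\label{eq:zero}
H^1\big(Y,\iota_!(\oh_{V^\circ}\otimes\cL)\big)\longrightarrow H^1(V^\circ,\oh_{V^\circ}\otimes\cL)
\end{equation}
factors through $H^1(Y,\mathcal C\otimes\cL)$ and is zero. Now restrict the sequence
\[0\longrightarrow k'[\Delta]\longrightarrow k'[\Delta_1]\oplus k'[\Delta_2]\longrightarrow k'[t_1,t_2]\longrightarrow0\]
to $V^\circ$ and tensor with $\cL$. The last sheaf is supported on a punctured plane which is closed in $Y$. Hence the connecting map on its global sections factors through \eqref{eq:zero}. Thus each vector $\xi$ in the stalk of $\cL$ at $t_1t_2$, viewed as a constant section on that plane, equals $s_1-s_2$ for sections $s_i$ of $k'[\Delta_i]\otimes\cL$ over $V^\circ$.

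On the coordinate subspace of a face of $\Delta_i$ which contains one of $t_1,\ldots,t_4$, the section $s_i$ is a Laurent polynomial with coefficients in $k'\otimes\cL$. Its constant term is preserved by restriction to smaller faces of this kind. Following the cyclic sequence of triangles, we see that the constant term of $s_i$ on $t_1t_2$ is fixed by the monodromy around $\Delta_i$. The two monodromies agree, so they fix $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SR}]
Apply Construction~\ref{cons:Delta} to the elements $\omega_n$ of Lemma~\ref{lem:group}, and use Lemmas \ref{lem:fill} and \ref{lem:monodromy}.
\end{proof}

\section{Shortest virtual resolutions in Picard rank two}\label{sec:rank2}

Recall the invariant $\gamma(\cF)$ from the introduction. The following form of the ghost lemma (compare \cite{Chr98}) holds on every $X$.

\begin{lem}\label{lem:ghost}
The map $\Ext_S^{p+1}(\Gamma_*\cF,N)_0\to\Ext_X^{p+1}(\cF,\tilde N)$ is zero for all $N$ if and only if $\cF$ is a direct summand in $D^b(X)$ of $\tilde C$, for some complex $C$ of finitely generated free modules in indices $0,\ldots,p$.
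\end{lem}

\begin{proof}
Put $G=\Gamma_*\cF$, which need not be finitely generated. A free resolution $L_\bullet$ of $G$ gives a triangle $L_{\leq p}\to G\to\Omega[p+1]$ with $\Omega$ a module. If the second map sheafifies to zero then the identity of $\cF$ factors through $\tilde L_{\leq p}$. Since $\cF$ is perfect, it factors through a finitely generated free subcomplex.

Conversely, any map $\tilde C\to\cF$ comes from a map $C\to R\Gamma_*\cF$. This factors through $G$ because $C$ has no terms of negative index. Every map $G\to N[p+1]$ vanishes on $C$, so its sheafification is zero if $\tilde C\to\cF$ splits.
\end{proof}

If $X$ has Picard rank two then $B=P_1\cap P_2$, where $P_1,P_2$ are generated by complementary sets of $n_1,n_2$ variables \cite[Theorem~7.3.7]{CLS11}.

\begin{thm}\label{thm:rank2}
Let $X$ have Picard rank two and let $\cF\neq0$ be coherent. Then $\gamma(\cF)\leq\vdim\cF\leq\gamma(\cF)+1$. If $\gamma(\cF)+1\notin\{n_1,n_2\}$ then $\vdim\cF=\gamma(\cF)$.
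\end{thm}

The last step of the proof is related to the mapping cone construction of \cite{BKLY21}.

\begin{proof}
Lemma~\ref{lem:ghost} gives the lower bound. Put $p=\gamma(\cF)$ and $d=\dim X$, so that $S$ has $d+2$ variables, and let $\mm=P_1+P_2$. Let $Z$ be the union of those $V(P_i)$ with $n_i\leq p+1$, and let $W$ be its complement in $\operatorname{Spec}S$.

By Lemma~\ref{lem:ghost} there are a free complex $C$ in indices $0,\ldots,p$, a finitely generated $M\subseteq\Gamma_*\cF$ with $\tilde M=\cF$, and a map $C\to M$ which has a section away from $V(B)$. The associated primes of $M$ do not contain $B$, so they have dimension at least $2$ and $H^1_\mm(M)$ has finite length. Replacing $M$ by its $\mm$-saturation in $\Gamma_*\cF$, we may assume that it has depth at least $2$. Thus $\pd M\leq d$, and we may assume $p<d$.

\emph{Step 1. There is a bounded free complex $F$ in indices at most $p$ with a map $F\to M$ which is a quasi-isomorphism on $W$.} The section is a class in the zeroth hypercohomology of $M^\vee\otimes C$, a complex with terms in cohomological degrees at least $-p$. It extends over $W$ because $V(B)\cap W$ has codimension at least $p+2$. The extension is still a section because $M$ has no $B$-torsion.

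Represent it by maps $M\gets F'\to C$, where $F'$ is perfect and the first map is an isomorphism on $W$ (see \cite[\S 5.4]{TT90}). The dual map $C^\vee\to F'^\vee$ factors through the truncation $\tau^{\leq p}F'^\vee$. On $W$ this truncation agrees with $F'^\vee$, which is a summand of $C^\vee$ there. Take $F=(\tau^{\leq p}F'^\vee)^\vee$ with the composite $F\to C\to M$.

\emph{Step 2. We can arrange that the cone of $F\to M$ is a direct sum of complexes each supported on one component of $Z$.} We may assume that $Z=V(B)$. Let $Q$ be the fiber of $M^\vee\to F^\vee$. The condition that $F$ lie in indices at most $p$ says that $Q\to M^\vee$ is
\begin{equation}\label{eq:condition}
\text{surjective on }H^{p+1}\text{ and bijective on }H^i\text{ for }i\geq p+2.
\end{equation}
Since $Q$ has $B$-torsion homology, this map factors through the third term of the Mayer--Vietoris triangle
\[R\Gamma_\mm M^\vee\longrightarrow R\Gamma_{P_1}M^\vee\oplus R\Gamma_{P_2}M^\vee\longrightarrow R\Gamma_BM^\vee.\]
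By local duality the first term has cohomology only in degree $d+2$, while that of $Q$ lies in degrees at most $d$. So the map lifts to the middle term. Each $R\Gamma_{P_i}S$ is a direct limit of duals of Koszul complexes on powers of the variables in $P_i$. We therefore get a factorization $Q\to D_1\oplus D_2\to M^\vee$ with $D_i$ perfect and supported on $V(P_i)$.

Write $\tau=\tau^{\geq p+2}$. By \eqref{eq:condition} the map $\tau D_1\oplus\tau D_2\to\tau M^\vee$ is split surjective. The bounded derived category of finitely generated graded modules is Krull--Schmidt. So the exchange property gives decompositions $\tau D_i=G_i\oplus G_i'$ for which $G_1\oplus G_2\to\tau M^\vee$ is an isomorphism. Let $Q_i$ be the fiber of $D_i\to G_i'$. Then $H^{p+1}(Q_i)=H^{p+1}(D_i)$ and $\tau Q_i=G_i$, so $Q_1\oplus Q_2\to M^\vee$ satisfies \eqref{eq:condition}. Replace $F$ by the dual of its cone.

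\emph{Step 3. We remove the terms of negative index.} Write the fiber of $F\to M$ as $\bigoplus_iY_i$, where $Y_i$ is supported on $V(P_i)\subseteq Z$. Suppose that its lowest homology lies in an index $j<0$. Since $R\Gamma_{P_i}Y_i=Y_i$, each generator $S(a)[j]\to Y_i$ of $H_j(Y_i)$ extends to a map $K(a)[j]\to Y_i$, where $K$ is the Koszul complex on high powers of the $n_i$ variables in $P_i$. Replace the $Y_i$ and $F$ by the cones of the sums of these maps. The fiber of $F\to M$ keeps its form and now has homology in indices greater than $j$. The new terms of $F$ have index at most $j+1+n_i\leq n_i$.

After finitely many repetitions the fiber, and hence $F$, has no homology of negative index. A minimal free model of $F$ is then a virtual resolution of $\cF$. Its length is at most the maximum of $p$ and those $n_i$ which are at most $p+1$. This gives both remaining statements.
\end{proof}

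\begin{rem}
If $\cF$ is torsion-free then $\Gamma_*\cF$ is finitely generated. By the proof of Lemma~\ref{lem:ghost}, one then finds $\gamma(\cF)$ by testing a single extension class for each $p$, which is effective \cite{Smi00}. In Theorem~\ref{thm:main} the set of $n$ with $\gamma(\cF_n)\leq2r+m+1$ is thus decidable. It contains $\cN_+$, so it meets $\cN_-$. Hence $(\PP^r)^4$ carries vector bundles with $\vdim\cF-\gamma(\cF)\geq r-m-2$.
\end{rem}

\end{document}
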